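\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]

\DeclareMathOperator{\E}{E}
\newcommand{\Prob}{\mathbf{P}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\bar{\omega}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Split-step methods with stiff diffusion]{Strong convergence for
  split-step methods in spatial stochastic kinetics, uniformly in the
  diffusion and the system size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
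  Exact simulation of mesoscopic reaction-diffusion models spends most
  of its effort on molecules hopping between voxels. Split-step methods
  avoid this by treating many hops in one step. Commutator and
  Gr\"onwall estimates of their error grow with the hopping rates, and
  so do not justify such steps.

  We prove strong error bounds which contain neither the hopping rates
  nor the size of the system. For bimolecular mass-action networks in
  which the products of an encounter inherit the mobilities of the
  reactants, the exact and the split-step solutions at any given time
  can be coupled so that the error per molecule is $O(h\log(1/h))$. The
  step $h$ is limited by the time it takes two molecules in one voxel
  to react. The same order is obtained for arbitrary mobilities on
  periodic lattices over short times, and for arbitrary propensities
  over all times when the population is bounded.

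  Explicit examples show that the order and the step restriction are
  optimal up to the logarithm. In particular, no splitting with
  non-negative sub-steps is uniformly of order higher than one.
\end{abstract}

\maketitle

\section{Introduction}

The reaction-diffusion master equation is a standard model for chemistry
in living cells when both noise and space matter \cite{Elf,EFHL}. The
domain is divided into voxels. Molecules react within the voxels and hop
between them. With diffusion constant $\gamma$ and mesh size $\Delta x$
the hopping rate is $q=\gamma/\Delta x^{2}$, and hops often outnumber
reactions by orders of magnitude. Split-step methods advance hopping and
reactions separately over a step $h$. During a hopping sub-step the
molecules are independent, so their end positions can be sampled
directly. The saving is large when $qh\gg1$.

The error analysis, however, has concentrated on $qh\ll1$. Convergence
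in distribution was studied in \cite{JA}. Engblom \cite{Engblom}
developed a path-wise analysis in mean square, extended to multiscale
spatial models in \cite{CE}. The constant in \cite{Engblom} comes from
Gr\"onwall's inequality and grows exponentially with the Lipschitz
constants of all channels, hops included. For lattice models with fixed
bounded rates, weak bounds independent of the lattice size were obtained
in \cite{AKP}. Hellander, Lawson, Drawert and Petzold \cite{HLDP} based
an adaptive method on the commutator of reactions and diffusion. They
pointed out that this estimate is overly conservative when $qh\gg1$, and
that it was unclear how to transfer the remedies known for partial
differential equations. Abstract results of Cachia and Zagrebnov
\cite{CZ} do allow one stiff operator. Applied here, they involve the
norm of the whole reaction operator, which grows with the system and is
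infinite for most open networks.

In this work we show that the step needs to resolve the reactions only.
Our main result, Theorem~\ref{th:main}, gives a coupling of the exact
solution $X_{T}$ and the split-step solution $Y_{T}$ such that, on a
Cartesian mesh,
\begin{align}
  \label{eq:intro}
  \E\|X_{T}-Y_{T}\|_{1}\le
  C\,N\,(1+\kappa)(1+\lambda T)\,\frac{h}{T}\log\frac{2T}{h}.
\end{align}
Here $N$ measures the number of molecules, $\lambda$ is the reaction
rate of two molecules sharing a voxel, and $\kappa$ is a Damk\"ohler
number which does not grow when the diffusion is made faster. The
constant $C$ depends only on the network and on the length of the time
interval in macroscopic reaction units. On a general mesh the bound
acquires at most a logarithmic factor. The mass-action propensities are
not truncated, and the network may be open.

The main structural hypothesis is that each product of a bimolecular
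reaction diffuses like one of the reactants. This is automatic when all
species have the same diffusion constant. We remove the hypothesis in
two situations: for bounded populations (Theorem~\ref{th:tv}), and for
systems of any size over a fraction of the mean reaction time
(Theorem~\ref{th:short}).

The proof regards splitting as a change in the times at which the
reactions observe the positions of the molecules. We move these times
one by one, in the manner of Lindeberg's replacement method. A single
move is hard to detect, since a molecule diffuses unobserved for some
time before and after it. This use of smoothing is a local counterpart
of the use of holomorphic semigroups in \cite{CZ}. The consequences of a
move are bounded with interaction graphs, an idea from the theory of
propagation of chaos \cite{GM}. For Theorem~\ref{th:short} we use a tree
count of the kind known from dilute gases \cite{BGSS}.

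The model and the methods are described in \S\ref{sec:model}, and the
convergence theorems are proved in \S\ref{sec:analysis}. Examples,
including the lower bounds, are given in \S\ref{sec:examples}. We
conclude in \S\ref{sec:conclusions}.

\section{Spatial stochastic kinetics}
\label{sec:model}

We define the process in \S\ref{subsec:rdme} and the split-step methods
in \S\ref{subsec:clocks}. The smoothing property of the hopping is
discussed in \S\ref{subsec:smoothing}.

\subsection{Reactions and hopping}
\label{subsec:rdme}

The mesh $\Omega$ is a finite set of voxels $v$ with volumes $m_{v}>0$.
We put $m_{*}=\min_{v}m_{v}$ and $|U|=\sum_{v\in U}m_{v}$ for
$U\subset\Omega$. A state $x=(x_{av})$ counts the molecules of species
$a=1,\dots,D$ in each voxel, and
\begin{align*}
  \|x\|_{U}=\sum_{a=1}^{D}\sum_{v\in U}|x_{av}|.
\end{align*}
Molecules of species $a$ hop independently with generator $Q_{a}$ and
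transition matrices $P^{a}_{t}=e^{tQ_{a}}$. As for finite volume and
lumped finite element discretizations of diffusion, we always assume
that
\begin{align}
  \label{eq:db}
  m_{v}Q_{a}(v,w)=m_{w}Q_{a}(w,v).
\end{align}
A stochastic matrix $M$ with this symmetry \emph{preserves volume}, that
is, $mM=m$. Immobile species, $Q_{a}=0$, are allowed. The exact process
$X_{t}$, $0\le t\le T$, has generator $\A+\B$, where $\A$ contains the
hops and $\B$ the reactions.

Except in \S\ref{subsec:tv} we work in the following setting.

\begin{assumption}[\textit{Mass action}]
  \label{ass:ma}
  \leavevmode
  \begin{enumerate}[(i)]
  \item Each reaction $r$ has order $0$, $1$ or $2$, with propensity
    \begin{align*}
      c_{r}(v)m_{v},\qquad c_{r}(v)x_{av},\qquad
      c_{r}(v)x_{av}x_{bv}/m_{v},
    \end{align*}
    respectively, in voxel $v$. If $a=b$, then $x_{av}x_{bv}$ is
    replaced by $x_{av}(x_{av}-1)/2$. In each voxel, the sums of the
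    constants $c_{r}(v)$ of these three orders are at most $\alpha$,
    $\beta$ and $k$.
  \item A reaction produces at most $p$ molecules, where $p\ge2$. A
    reaction of order $2$ produces at most two.
  \item The initial state is the union of finitely many molecules of
    given species at independent positions and an independent Poisson
    population. Either part may be absent. In particular, deterministic
    data are allowed.
  \end{enumerate}
\end{assumption}

\begin{assumption}[\textit{Inherited mobility}]
  \label{ass:inherit}
  In each reaction of order $2$, the product molecules can be matched
  with distinct reactant molecules having the same hopping generator.
\end{assumption}

No such condition is placed on reactions of order $0$ or $1$. The size
and the concentration of the system are measured by
\begin{align}
  \label{eq:Nrho}
  N=\E\|X_{0}\|_{\Omega}+\alpha T|\Omega|,\qquad
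  \rho=\max_{v}\frac{\E\|X_{0}\|_{\{v\}}}{m_{v}}+\alpha T.
\end{align}
We also define
\begin{align}
  \label{eq:lambda}
  \lambda=\frac{k}{m_{*}},\qquad
  \kappa=k\int_{0}^{T}G(t)\,dt,\qquad
  G(t)=\max_{a,v,w}\frac{P^{a}_{t}(v,w)}{m_{w}}.
\end{align}
The function $G$ is non-increasing, and we put $G(t)=G(0)=1/m_{*}$ for
$t<0$. Note that $\kappa\le\lambda T$ whatever the hopping rates are.

\subsection{Split-step methods as clocks}
\label{subsec:clocks}

Let $0<h\le T$. A \emph{clock} is a non-decreasing map
$\chi:[0,T]\to[0,T]$ with
\begin{align}
  \label{eq:clock}
  \chi(0)=0,\qquad\chi(T)=T,\qquad|\chi(s)-s|\le h.
\end{align}
The \emph{transport time} $\chi(s)$ tells for how long the molecules
have hopped when the reactions have run for time $s$. The exact process
corresponds to $\chi=\id$.

Suppose that $0=s_{0}<\dots<s_{n}=T$ and that $\chi=\tau_{i}$ on
$(s_{i-1},s_{i})$, with $\tau_{1}<\dots<\tau_{n}$. The associated
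\emph{split-step solution} $Y_{T}$ is defined by
\begin{align}
  \label{eq:split}
  \E F(Y_{T})=\mu_{0}\,e^{\tau_{1}\A}e^{(s_{1}-s_{0})\B}
  e^{(\tau_{2}-\tau_{1})\A}\cdots
  e^{(s_{n}-s_{n-1})\B}e^{(T-\tau_{n})\A}F,
\end{align}
where $\mu_{0}$ is the law of $X_{0}$. Each sub-step is thus sampled
exactly. For integer $T/h$, the Lie--Trotter methods have
$\chi(s)=h\lfloor s/h\rfloor$ or $h\lceil s/h\rceil$ on $(0,T)$, and the
Strang method has $\chi(s)=h(\lfloor s/h\rfloor+1/2)$. Every consistent
composition with non-negative sub-steps and steps of length at most $h$
is of this form.

\subsection{Smoothing}
\label{subsec:smoothing}

For matrices, $\|\cdot\|$ denotes the largest absolute row sum. Put
\begin{align*}
  \Gamma=\max\Bigl(1,\ \max_{a}\sup_{t>0}t\|Q_{a}P^{a}_{t}\|\Bigr).
\end{align*}
This number is unchanged when any $Q_{a}$ is multiplied by a positive
constant.

\begin{lemma}
  \label{lem:Gamma}
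  For nearest-neighbor hopping in a $d$-dimensional Cartesian box with
  periodic or reflecting boundaries, $\Gamma\le\pi d/2$. For any mesh
  and any rates satisfying \eqref{eq:db},
  $\Gamma\le\frac{e}{2}\bigl(2+\log(|\Omega|/m_{*})\bigr)$.
\end{lemma}

\begin{proof}
  Let $f_{t}$ be the law of the walk on $\Z$ with rate $q$ in each
  direction. It is symmetric and unimodal, and
  \begin{align*}
    f_{t}(0)=\frac{1}{2\pi}\int_{-\pi}^{\pi}e^{-2qt(1-\cos y)}\,dy
    \le\Bigl(\frac{\pi}{16qt}\Bigr)^{1/2},
  \end{align*}
  since $1-\cos y\ge2y^{2}/\pi^{2}$. With $\nabla$ the difference
  operator, $f_{t}=f_{t/2}*f_{t/2}$ gives
  \begin{align*}
    q\|\nabla^{2}f_{t}\|_{1}\le q\|\nabla f_{t/2}\|_{1}^{2}
    =4qf_{t/2}(0)^{2}\le\frac{\pi}{2t}.
  \end{align*}
  Periodic and reflected walks are obtained by folding $\Z$, which does
  not increase $\ell^{1}$-norms. Summing over the $d$ coordinates proves
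  the first claim.

  By Stein's theorem \cite[Chap.~III]{Stein}, a symmetric Markov
  semigroup extends holomorphically to contractions of $L^{u}(m)$ in the
  sector $|\arg t|<\pi/u$, for $2\le u<\infty$. By Cauchy's estimate,
  $Q_{a}P^{a}_{t}$ has norm at most $1/(t\sin(\pi/u))\le u/(2t)$ on
  $L^{u}(m)$. Passing to the maximum norm costs a factor
  $(|\Omega|/m_{*})^{1/u}$. Now take $u=2+\log(|\Omega|/m_{*})$.
\end{proof}

Let $\omega(t)=\min(2,\Gamma h/t)$ for $t>0$, and $\omega(t)=2$ for
$t\le0$. Then
\begin{align}
  \label{eq:smooth}
  \|P^{a}_{t'}-P^{a}_{t}\|\le\omega(t),\qquad0\le t\le t'\le t+h.
\end{align}
All errors will be expressed in terms of
\begin{align}
  \label{eq:eps}
  \eps=\Gamma\,\frac{h}{T}\Bigl(1+\log\frac{2T}{h}\Bigr).
\end{align}
Direct integration gives $\int_{0}^{T}\omega\,dt\le T\eps$. Hence the
non-increasing function $\om(t)=\omega(t/2-2h)$ satisfies
\begin{align}
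  \label{eq:ombar}
  \int_{0}^{T}\om(t)\,dt\le10\,T\eps,\qquad\om(T)\le10\,\eps.
\end{align}

\section{Analysis of split-step methods}
\label{sec:analysis}

We first treat bounded populations in \S\ref{subsec:tv}, where the role
of smoothing is easiest to see. To remove the dependence on the size of
the system we introduce a path-wise representation in
\S\ref{subsec:carriers} and two lemmas in \S\ref{subsec:lemmas}. The
main result is proved in \S\ref{subsec:main}, and arbitrary mobilities
are considered in \S\ref{subsec:short}.

The constant $C$ may change from line to line. It never depends on $h$,
on the mesh or on the hopping rates.

\subsection{Bounded populations}
\label{subsec:tv}

Here the propensities and the initial law are arbitrary, and neither of
Assumptions~\ref{ass:ma} and \ref{ass:inherit} is needed. The result is
in the spirit of \cite{CZ}, but has no exponential factor.

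\begin{theorem}[\textit{Arbitrary propensities}]
  \label{th:tv}
  Suppose that hops and reactions keep the system in a set of states
  with at most $n$ molecules, on which the total reaction propensity $W$
  is at most $\Lambda$. Let $R$ be the expected number of reactions of
  $X$ in $[0,T]$. Then there is a coupling with
  \begin{align*}
    \Prob[X_{T}\ne Y_{T}]\le Cn\bigl(1+\Lambda T(1+R)\bigr)\eps,
  \end{align*}
  where $C$ is an absolute constant.
\end{theorem}

\begin{proof}
  By maximal coupling it suffices to bound $|\E F(X_{T})-\E F(Y_{T})|$
  for $|F|\le1$. Write $\PP_{t}=e^{t\A}$. Since the molecules hop
  independently, \eqref{eq:smooth} gives
  $\|\PP_{t}(\PP_{\delta}-I)\|\le2n\omega(t)$ for $0\le\delta\le2h$.

  Let $\mu_{t}$ be the law of $X_{t}$. Let $g_{t}$ be the part of the
  product \eqref{eq:split} that remains after reaction time $t$ and
  transport time $\chi(t)$, applied to $F$. Then $|g_{t}|\le1$, and by
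  Duhamel's formula
  \begin{align*}
    \mu_{t}&=\mu_{0}\PP_{t}+\int_{0}^{t}\mu_{s}\B\PP_{t-s}\,ds,\\
    g_{t}&=\PP_{T-\chi(t)}F+\int_{t}^{T}\PP_{\chi(s)-\chi(t)}\B g_{s}\,ds.
  \end{align*}
  We have $\|\mu_{s}\B\|_{1}\le2\mu_{s}(W)$ and $|\B g_{s}|\le2\Lambda$.
  For $0\le\delta\le2h$ it follows that
  \begin{align}
    \label{eq:fw}
    \|\mu_{t}(\PP_{\delta}-I)\|_{1}&\le
    2n\Bigl(\om(t)+2\int_{0}^{t}\mu_{s}(W)\om(t-s)\,ds\Bigr),\\
    \label{eq:bw}
    \|(\PP_{\delta}-I)g_{t}\|_{\infty}&\le
    2n\bigl(\om(T-t)+20\Lambda T\eps\bigr).
  \end{align}

  Put $\delta(t)=\chi(t)+h-t\in[0,2h]$ and
  $H(t)=\mu_{t}\PP_{\delta(t)}g_{t}$. The jumps of $\delta(t)$ and
  $g_{t}$ cancel, so $H$ is continuous. Between the jumps, $\delta'=-1$
  and $g_{t}'=-\B g_{t}$, whence
  \begin{align*}
    H'(t)=\mu_{t}\B(\PP_{\delta(t)}-I)g_{t}
    -\mu_{t}(\PP_{\delta(t)}-I)\B g_{t}.
  \end{align*}
  Since $\mu_{t}(W)\le\Lambda$ and $\int_{0}^{T}\mu_{t}(W)\,dt=R$, the
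  bounds \eqref{eq:ombar}, \eqref{eq:fw} and \eqref{eq:bw} give
  $|H(T)-H(0)|\le Cn\Lambda T(1+R)\eps$. By the same bounds,
  $H(0)=\mu_{0}\PP_{h}g_{0}$ and $H(T)=\mu_{T}\PP_{h}F$ are within
  $Cn(1+\Lambda T)\eps$ of $\E F(Y_{T})$ and $\E F(X_{T})$,
  respectively.
\end{proof}

\subsection{A path-wise representation}
\label{subsec:carriers}

For the rest of \S\ref{sec:analysis} we rescale time so that $T=1$. As
$\beta$ is only an upper bound, we may take $\beta\ge1$. Under
Assumptions~\ref{ass:ma} and \ref{ass:inherit} we place the molecules on
\emph{carriers}, whose motion does not depend on the reactions. A
carrier holds at most one molecule.

\emph{Families.} Each initial molecule sits on a \emph{root} carrier
whose type is its species. There are further roots, called \emph{seeds},
forming a Poisson population with mean $\alpha m_{v}$ in voxel $v$.
Seeds are empty and immobile. A seed lives for a time uniform on
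$[0,1]$, and every other carrier for an exponential time of rate
$\beta$. At the end of its life a carrier \emph{branches}: it is
replaced by $pD$ children, $p$ of each type $a$.

Carrier $i$ lives from $t_{i}^{-}$ to $t_{i}^{+}$, where $t_{i}^{+}=1$
if it survives to the end. A root and its descendants form a
\emph{family}. The \emph{genealogy} $g$ of a family consists of the kind
of its root, its tree and its branching times. We write $|g|$ for its
total number of carriers.

\emph{Rings.} Every unordered pair of carriers \emph{rings} at the times
of a Poisson process of rate $\lambda$ while both are alive. Branchings
and rings are called \emph{events}, and each event has its own uniform
random marks. All these choices are independent. The roots without their
positions, the genealogies, the rings and the marks form the
\emph{skeleton}. It is almost surely finite.

\emph{Motion.} Given a clock $\chi$, a carrier $i$ of type $a$ hops with
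generator $Q_{a}$ during the transport times
$[\chi(t_{i}^{-}),\chi(t_{i}^{+})]$, starting where its parent stopped.
Its position at time $s$ means its position at transport time $\chi(s)$.
A ring is a \emph{contact} if the two carriers are in the same voxel $v$
and the first mark of the ring is at most $m_{*}/m_{v}$.

\emph{Reactions.} The events are processed in chronological order, with
the remaining marks deciding the outcomes.
\begin{itemize}
\item A seed branching in $v$ triggers the reaction $r$ of order $0$
  with probability $c_{r}(v)/\alpha$. A molecule whose carrier branches
  in $v$ undergoes an applicable reaction $r$ of order $1$ with
  probability $c_{r}(v)/\beta$. The products, or the unchanged molecule,
  are put on distinct children of the corresponding types.
\item At a contact of two loaded carriers in $v$, an applicable reaction
  $r$ of order $2$ occurs with probability $c_{r}(v)/k$. The products
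  are put on the same carriers, using Assumption~\ref{ass:inherit}.
\end{itemize}

Let $X^{\chi}$ be the resulting state at time $1$. Each molecule hops
with its proper generator, and a pair in $v$ reacts at rate
$\lambda(m_{*}/m_{v})c_{r}(v)/k=c_{r}(v)/m_{v}$. Therefore $X^{\id}$ has
the law of $X_{1}$. For a split-step clock, $X^{\chi}$ has the law of
$Y_{1}$.

We shall use Mecke's formula \cite[Chap.~4]{LP}. For a Poisson process
$\mathcal{P}$ with intensity $\eta$ and for $\Phi\ge0$, it states that
\begin{align}
  \label{eq:mecke}
  \E\sum_{\substack{y_{1},\dots,y_{n}\in\mathcal{P}\\\text{distinct}}}
  \Phi(y;\mathcal{P})=
  \int\E\Phi(y;\mathcal{P}\cup\{y_{1},\dots,y_{n}\})\,\eta^{\otimes n}(dy).
\end{align}
Let $\Pi$ be the sum of the $D+1$ laws of a genealogy, one for each kind
of root. Let $\nu(v)$ be the expected number of roots in $v$, so that
\begin{align}
  \label{eq:nu}
  \nu(v)\le\rho m_{v},\qquad\sum_{v}\nu(v)=N.
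\end{align}
If family $f$ has genealogy $g_{f}$ and root voxel $v_{f}$, then
independence and \eqref{eq:mecke} give, for $\Phi\ge0$,
\begin{align}
  \label{eq:fam}
  \E\sum_{f_{1},\dots,f_{n}\text{ distinct}}
  \Phi(g_{f_{1}},v_{f_{1}},\dots,g_{f_{n}},v_{f_{n}})
  \le\int\Phi\,d(\Pi\otimes\nu)^{\otimes n}.
\end{align}

For a branching $e$, let $\ell_{e}$ be the distance from its time to the
nearest of $0$, $1$ and the other branching times of the same family.

\begin{lemma}
  \label{lem:genealogy}
  There are $\theta>0$ and $C$, depending only on $D$, $p$ and $\beta$,
  such that
  \begin{align*}
    \int\exp(\theta|g|)\,d\Pi\le C,\qquad
    \int\exp(\theta|g|)\sum_{\text{branchings }e}\om(\ell_{e})\,d\Pi
    \le C\eps.
  \end{align*}
\end{lemma}

\begin{proof}
  Put $b=pD-1$ and suppose that the root is not a seed. The number of
  branchings is a pure birth process with rates $\beta(1+bj)$, $j\ge0$.
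  Its value $n$ at time $1$ is negative binomial, and $|g|=1+pDn$ has an
  exponential moment. The density for exactly $n$ branchings, at
  $t_{1}<\dots<t_{n}$, is
  \begin{align*}
    e^{-\beta}\prod_{j=1}^{n}\beta\bigl(1+b(j-1)\bigr)e^{-\beta b(1-t_{j})}.
  \end{align*}
  Given $n$, the times are thus the order statistics of independent
  variables with a bounded density. By \eqref{eq:ombar}, the conditional
  mean of $\sum_{e}\om(\ell_{e})$ is at most $Cn^{2}\eps$. Both claims
  follow for small $\theta$. For a seed, the density of the branching
  times is at most $e^{\beta}/\beta$ times the one above.
\end{proof}

\subsection{Auxiliary lemmas}
\label{subsec:lemmas}

Fix $U\subset\Omega$ and a function $F$ with
\begin{align}
  \label{eq:lip}
  |F(x)-F(y)|\le\|x-y\|_{U}.
\end{align}
We decompose the influence of one event on $F$ according to the length
of time for which its carriers are otherwise unobserved.

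Let $e$ be an event at time $t$. The \emph{carriers of $e$} are the two
carriers of a ring, or the parent and the children of a branching. For a
branching put $r_{e}=\ell_{e}/2$. For a ring of $i$ and $j$ put
\begin{align}
  \label{eq:re}
  r_{e}=\tfrac12\min(t-t_{i}^{-},\,t-t_{j}^{-},\,t_{i}^{+}-t,\,t_{j}^{+}-t).
\end{align}
A \emph{neighbor} of $e$ is a ring $e'\ne e$ which involves a carrier of
$e$ and whose time $t'$ satisfies $|t'-t|<r_{e}$. A \emph{term} is
either $z=(e)$, with radius $r_{z}=r_{e}$, or $z=(e,e')$ with $e'$ a
neighbor of $e$, with radius $r_{z}=|t'-t|$. Its weight is
\begin{align*}
  \omega_{z}=\omega(r_{z}-2h)=\om(2r_{z}).
\end{align*}

The \emph{reduced skeleton} of $z$ is obtained by deleting all neighbors
of $e$ in the open \emph{window} $(t-r_{z},t+r_{z})$. To \emph{switch
off} a ring means to delete it. To switch off a branching means to leave
its whole family without molecules at all times. Switching each event of
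$z$ on or off in the reduced skeleton gives two or four evolutions, the
\emph{versions} of $z$. Let $\Delta_{z}$ be the sum of the final values
of $F$ over the versions, with a factor $-1$ for each event switched
off.

Restoring the neighbors of $e$ one at a time, the most distant first,
gives the telescoping identity
\begin{align}
  \label{eq:telescope}
  F-F^{e\text{ off}}=\Delta_{(e)}+\sum_{\text{neighbors }e'}\Delta_{(e,e')},
\end{align}
where the left side refers to the full skeleton.

\begin{lemma}[\textit{Change of clock}]
  \label{lem:move}
  Let $\phi\le\phi'$ be clocks with $\phi'-\phi\le h$. Then
  \begin{align}
    \label{eq:move}
    |\E F(X^{\phi})-\E F(X^{\phi'})|\le
    \E\sum_{z}\omega_{z}\sum_{l=1}^{J}\widehat{\E}_{z,l}|\Delta_{z}|,
  \end{align}
  where $J=4$ if $e$ is a ring and $J=pD+1$ if $e$ is a branching. The
  outer expectation is over the skeleton. The expectation
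  $\widehat{\E}_{z,l}$ is over the initial positions and the following
  modified motion, which is independent between families.

  The clock is $\phi$ before $t$ and $\phi'$ after $t$. Inside the
  window, the carriers of $e$ have positions at time $t$ only. Their
  transitions from $t-r_{z}$ to $t$, and from $t$ to $t+r_{z}$, are
  volume-preserving stochastic matrices. These depend only on the
  clocks, $l$, $t$, $r_{z}$, and the types and roles of the carriers of
  $e$.
\end{lemma}

\begin{proof}
  Condition on the skeleton. The clock enters the law of the final state
  only through the transport times of the events. Change these from
  $\phi$ to $\phi'$ one at a time, starting with the last event. Since
  $\phi\le\phi'$, the transport times remain ordered.

  At the step for an event $e$ at time $t$, the earlier events use
  $\phi$ and the later ones use $\phi'$. We must compare the two values
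  $\tau\in\{\phi(t),\phi'(t)\}$ of the transport time of $e$. The mean
  of $F^{e\text{ off}}$ does not depend on $\tau$. By
  \eqref{eq:telescope} it suffices to compare the two means of each
  $\Delta_{z}$.

  In the reduced skeleton, $e$ is the only event in the window which
  involves a carrier of $e$. Record the positions of the carriers at
  their events and at the times $0$ and $1$. For the carriers of $e$,
  also record the positions at $t\pm r_{z}$, when alive. Then
  $\Delta_{z}$ is a function of the recorded positions, and this
  function does not depend on $\tau$. The joint law of the positions is
  a product of initial laws and transition probabilities along the
  family trees. Only $J$ factors depend on $\tau$, namely those between
  $e$ and the ends of the window. Their durations are
  \begin{align*}
    \tau-\phi(t-r_{z})\quad\text{or}\quad\phi'(t+r_{z})-\tau.
  \end{align*}
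  These are at least $r_{z}-2h$ and change by at most $h$.

  Replace the $J$ factors one at a time. The $l$th difference of the
  products has one factor $P-P'$, with $\|P-P'\|\le\omega_{z}$ by
  \eqref{eq:smooth}. The matrix with entries
  $|P(v,w)-P'(v,w)|/\omega_{z}$ has row sums at most one and the
  symmetry \eqref{eq:db}. Increasing its diagonal gives a
  volume-preserving stochastic matrix $\widehat{P}$ with
  $|P-P'|\le\omega_{z}\widehat{P}$ entrywise. Putting $\widehat{P}$ in
  place of $P-P'$ defines $\widehat{\E}_{z,l}$ and proves
  \eqref{eq:move}.
\end{proof}

Let $\K$ be the set of families involved in the events of $z$. It has at
most three members. A \emph{chain} of length $n\ge0$ consists of
distinct families $f_{0}\in\K$ and $f_{1},\dots,f_{n}\notin\K$, together
with contacts between $f_{j-1}$ and $f_{j}$, $j=1,\dots,n$. The contacts
must belong to the reduced skeleton and occur at increasing times. Let
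$n_{U}(f)$ be the number of carriers of $f$ which are alive and in $U$
at time $1$.

\begin{lemma}[\textit{Spread of an error}]
  \label{lem:spread}
  We have $\Delta_{z}=0$ unless every ring in $z$ is a contact.
  Moreover,
  \begin{align*}
    |\Delta_{z}|\le4\sum_{\text{chains}}n_{U}(f_{n}).
  \end{align*}
\end{lemma}

\begin{proof}
  Deleting a ring which is not a contact has no effect. This proves the
  first claim.

  The carriers move in the same way in all versions. Suppose that the
  loads of a family $f\notin\K$ differ between two versions. The first
  difference must arise at a contact with a family whose loads already
  differed. Trace these first differences backwards until $\K$ is
  reached. The times decrease strictly, so no family is repeated, and
  $f$ ends a chain. Each family in $\K$ ends a chain of length zero.

  A carrier in $U$ contributes at most $2$ to the distance
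  $\|\cdot\|_{U}$ between two final states. Since $\Delta_{z}$ is a sum
  of at most two differences of $F$, the bound follows from
  \eqref{eq:lip}.
\end{proof}

\subsection{Strong convergence}
\label{subsec:main}

The families in a chain are distinct. For this reason a bound on the
mean concentration is enough in the following proof, and no bound on the
occupancy of the voxels is required.

\begin{theorem}[\textit{Uniform strong convergence}]
  \label{th:main}
  Let Assumptions~\ref{ass:ma} and \ref{ass:inherit} hold. For every
  $T>0$, every split-step method \eqref{eq:split} and every
  $U\subset\Omega$, there is a coupling of $X_{T}$ and $Y_{T}$ such that
  \begin{align}
    \label{eq:main}
    \E\|X_{T}-Y_{T}\|_{U}\le
    C\min(N,\rho|U|)\,(1+\kappa)(1+\lambda T)\,\eps,
  \end{align}
  with $\eps$ as in \eqref{eq:eps}. The constant $C$ depends only on
  $D$, $p$ and upper bounds for $\beta T$ and $k\rho T$.
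\end{theorem}

\begin{proof}
  Recall that $T=1$, and put $N_{U}=\min(N,\rho|U|)$. If $M$ is a
  volume-preserving stochastic matrix, then \eqref{eq:nu} gives
  \begin{align}
    \label{eq:conc}
    (\nu M)(v)\le\rho m_{v},\qquad\sum_{v\in U}(\nu M)(v)\le N_{U}.
  \end{align}
  In particular $\E\|X^{\chi}\|_{U}\le CN_{U}$ for every clock. As
  $\eps\ge h$, this settles the case $\lambda h>1$. We assume from now
  on that $\lambda h\le1$.

  By Kantorovich--Rubinstein duality \cite[Chap.~5]{Villani}, the
  minimum of the left side of \eqref{eq:main} over all couplings is the
  supremum of $|\E F(X^{\id})-\E F(X^{\chi})|$ over $F$ satisfying
  \eqref{eq:lip}. We compare both $\id$ and $\chi$ with the clock
  $\min(\id,\chi)$. It then suffices to bound the right side of
  \eqref{eq:move}.

  \textit{Averaging over the skeleton.} Insert Lemma~\ref{lem:spread}.
  We obtain a sum over terms, chains and one final carrier in the last
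  family of the chain. Apply \eqref{eq:mecke} to the rings of the term
  and the chain, and \eqref{eq:fam} to the families involved.

  The rings of the chain are distinct from those of $z$, since each
  involves a family outside $\K$. Whether they belong to the reduced
  skeleton is a condition on their times and carriers. Given the
  genealogies and $z$, the modified motion does not depend on the other
  rings. Thus no further rings appear in the integrand.

  We arrive at an integral in which each family has genealogy
  distributed by $\Pi$ and root voxel distributed by $\nu$. Each ring
  has become a sum over its two carriers and an integral over its time.
  After averaging its mark, a ring required to be a contact has the
  weight
  \begin{align}
    \label{eq:weight}
    \sum_{v}\frac{k}{m_{v}}\,\mathbf{1}[\text{both carriers are in }v]
    \le\lambda.
  \end{align}

  \textit{Integrating the positions.} Fix the genealogies, the carriers
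  and all times. The following rings are called \emph{links}: those of
  the chain, the event $e$ if it is a ring between two families, and
  $e'$ if it involves a family not involved in $e$. The links form a
  tree on the families. Root this tree at the last family of the chain.

  For the moment, bound the weight of a ring which is not a link by
  $\lambda$. Under the modified motion, each position of a carrier is
  distributed as some $\nu M$ in \eqref{eq:conc}. A leaf family appears
  in the integrand only through one position, in the weight of its link.
  If the other carrier of this link is in $v$, integrating the leaf
  gives at most
  \begin{align*}
    (k/m_{v})\,\rho m_{v}=k\rho,
  \end{align*}
  uniformly in $v$. Removing leaves successively, we get a factor
  $k\rho$ for each link. The last family gives the factor $N_{U}$, since
  the final carrier must be in $U$.

  We need a better bound when $e$ is a ring between two carriers $i,j$
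  of the same family. Keep its weight \eqref{eq:weight} until this
  family is integrated. At that point only one other position of the
  family remains in the integrand, that of a carrier $u$, say. Since $i$
  and $j$ are alive simultaneously, neither descends from the other.
  Hence one of them, say $j$, is neither $u$ nor an ancestor of $u$.
  Given its birth position, the motion of $j$ is then independent of the
  motions of $i$ and $u$.

  Put $t^{-}=\max(t_{i}^{-},t_{j}^{-})$. By \eqref{eq:re}, carrier $j$
  hops without modification for a transport time of at least
  $(t-t^{-})/2-2h$ before the window. Its next transition preserves
  volume. Its conditional probability of being in $v$ at time $t$ is
  therefore at most $m_{v}G((t-t^{-})/2-2h)$. So we may replace the
  factor $\lambda$ for $e$ by
  \begin{align}
    \label{eq:geminate}
    w(t)=kG\bigl((t-t^{-})/2-2h\bigr),\qquad
    \int_{t^{-}}^{1}w(t)\,dt\le4\lambda h+2\kappa\le4+2\kappa.
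  \end{align}

  \textit{Summing the chains.} The increasing times of a chain of length
  $n$ have volume at most $1/n!$. In each of $f_{1},\dots,f_{n}$ we
  choose two carriers, which contributes $c_{2}=\int|g|^{2}\,d\Pi$. The
  chains thus give at most
  \begin{align*}
    \sum_{n\ge0}\frac{(c_{2}k\rho)^{n}}{n!}=\exp(c_{2}k\rho)\le C.
  \end{align*}
  The number of choices of carriers within $\K$ is bounded by a fixed
  polynomial in the sizes of its families. This is integrable by
  Lemma~\ref{lem:genealogy}.

  \textit{Summing the terms.} Apart from the common factor $CN_{U}$, the
  four kinds of terms contribute as follows.
  \begin{enumerate}[(a)]
  \item Let $z=(e)$ with $e$ a branching. Then
    $\omega_{z}=\om(\ell_{e})$, and Lemma~\ref{lem:genealogy} gives
    $C\eps$.
  \item Let $z=(e,e')$ with $e$ a branching. The factor for $e'$ is at
    most $k\rho+\lambda$, and $\omega_{z}\le\om(|t'-t|)$. Integrating
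    $t'$ with \eqref{eq:ombar} gives $C(1+\lambda)\eps$.
  \item Let $z=(e)$ with $e$ a ring. Its factor is at most
    $k\rho+\lambda$. The weight $\omega_{z}$ is at most the sum of the
    values of $\om$ at the four distances in \eqref{eq:re}. Integrating
    $t$ gives $C(1+\lambda)\eps$.
  \item Let $z=(e,e')$ with $e$ a ring. Integrating $t'$ gives
    $C(1+\lambda)\eps$ as in (b). The factor for $e$ is $k\rho$ if $e$
    is a link and $w(t)$ otherwise. By \eqref{eq:geminate}, integrating
    $t$ gives $C(1+\kappa)(1+\lambda)\eps$ in total.
  \end{enumerate}
  Adding these bounds proves \eqref{eq:main}.
\end{proof}

With $U=\Omega$, Lemma~\ref{lem:Gamma} turns \eqref{eq:main} into
\eqref{eq:intro}. This is a fine measure of error, since a molecule
counts as misplaced unless it has the right species and the right voxel.
With $U$ small, \eqref{eq:main} bounds the error in all local Lipschitz
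observables. It also bounds the total variation distance between the
laws of the counts in $U$, as the counts are integers. On Cartesian
meshes these local bounds are uniform in the size of the surrounding
domain.

The coupling is obtained by duality and concerns a given final time. It
is not the coupling by common Poisson processes used in \cite{Engblom},
and we make no claim about that one.

\subsection{Arbitrary mobilities}
\label{subsec:short}

Without Assumption~\ref{ass:inherit}, a reaction changes the motion of
the carriers and \eqref{eq:conc} is lost. On a periodic lattice,
translation invariance can replace it for a limited time.

\begin{theorem}[\textit{Arbitrary diffusion constants}]
  \label{th:short}
  Let the mesh be a periodic Cartesian lattice, with nearest-neighbor
  hopping and an arbitrary diffusion constant for each species. Let
  Assumption~\ref{ass:ma} hold with rate constants independent of the
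  voxel. There are $c,C>0$, depending only on $D$, $p$ and $\beta T$,
  such that if $k\rho T\le c$, then for every $U\subset\Omega$ there is
  a coupling with
  \begin{align*}
    \E\|X_{T}-Y_{T}\|_{U}\le C\rho|U|\,(1+\lambda T)^{2}\,\eps.
  \end{align*}
\end{theorem}

\begin{proof}
  Keep the skeleton, but give each carrier a \emph{driving walk}
  $(\xi^{1},\dots,\xi^{D})$. Its components are independent, with
  generators $Q_{1},\dots,Q_{D}$. The driving walks run in transport
  time and are independent of the root positions. A carrier holding
  species $a$ follows the increments of $\xi^{a}$, and an empty carrier
  stands still. The products of a reaction of order $2$ are put on the
  two carriers by any fixed rule. This again represents $X$ and $Y$.

  The proof of Lemma~\ref{lem:move} applies with the driving walks
  recorded in place of the positions. Indeed, in each version the load
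  of a carrier of $e$ is constant on each half of the window. The
  transition matrices of the driving walk satisfy \eqref{eq:smooth} with
  $D\omega$ in place of $\omega$, so \eqref{eq:move} holds with an extra
  factor $D$. As before, it suffices to bound its right side.

  Fix a term $z$. Start with every family in a group of its own. Going
  forward in time, merge two groups when a ring between them is a
  contact in at least one version, and call this ring a link. Until it
  is merged, a group evolves in every version as it would alone.

  If $\Delta_{z}\ne0$, each ring of $z$ is a contact in some version.
  Hence $\K$ lies in a single final group $\G$, and the other groups
  evolve identically in all versions. By \eqref{eq:lip}, $|\Delta_{z}|$
  is at most the number of carriers of $\G$ ending in $U$, summed over
  the versions.

  Sum over the possible sets $\G$ of $n$ families, using \eqref{eq:fam}
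  and a factor $1/n!$. We retain only the condition that these families,
  run alone, merge into one group. Let their genealogies be
  $g_{1},\dots,g_{n}$ and put $Z=\sum_{j}|g_{j}|$. The $n-1$ links form
  a tree. Their carriers can be chosen in at most
  $Z^{n-1}\prod_{j}|g_{j}|$ ways: each family but the first chooses one
  carrier of its own and one in its parent in the tree. Apply
  \eqref{eq:mecke} to the links and to the rings of $z$.

  Now fix all rings, marks and driving walks, and sum over the root
  voxels. Translating the roots of a group translates its evolution in
  every version. Taking the links in chronological order, each is
  therefore possible for at most four relative translations of the two
  groups it joins. A given carrier in a given version then ends in $U$
  for $|U|/m_{*}$ translations of $\G$. Since $\nu\le\rho m_{*}$, this
  sum together with the intensities of the links is at most
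  \begin{align*}
    \lambda^{n-1}\,4^{n-1}(\rho m_{*})^{n}\,|U|/m_{*}
    =(4k\rho)^{n-1}\rho|U|.
  \end{align*}

  There are at most $4Z$ choices of the final carrier and the version.
  Each ring of $z$ is either one of the links or a further ring, with
  intensity $\lambda$ and at most $Z^{2}$ choices of carriers. A
  branching can be chosen in at most $Z$ ways. Integrating $\omega_{z}$
  over the ring times gives $C\eps$, as in (b)--(d) above, except when
  $z$ is a single branching. The contribution of groups with $n$
  families is thus at most
  \begin{align*}
    C\rho|U|(1+\lambda)^{2}\frac{(4k\rho)^{n-1}}{n!}
    \int Z^{n+4}\Bigl(\eps+\sum_{\text{branchings }e}\om(\ell_{e})\Bigr)
    \prod_{j=1}^{n}|g_{j}|\;d\Pi^{\otimes n}.
  \end{align*}
  We have
  $Z^{n+4}/n!\le(n+4)^{4}(2/\theta)^{n+4}\exp(\theta Z/2)$ and
  $|g|\le C\exp(\theta|g|/2)$. By Lemma~\ref{lem:genealogy}, the last
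  display is at most
  \begin{align*}
    C\rho|U|(1+\lambda)^{2}\eps\;n^{5}(Ck\rho)^{n-1},
  \end{align*}
  with $C$ depending only on $D$, $p$ and $\beta$. The sum over $n$
  converges if $k\rho$ is small enough.
\end{proof}

\section{Examples}
\label{sec:examples}

In \S\ref{subsec:enzyme} we translate the main theorem into a step
restriction for a typical model. In \S\ref{subsec:barrier} we show that
this restriction is necessary, and in \S\ref{subsec:graded} that some
dependence on the mesh is unavoidable.

\subsection{Enzyme kinetics}
\label{subsec:enzyme}

Consider the open network
\begin{align*}
  \emptyset\to S,\qquad E+S\rightleftharpoons ES\to E+P,\qquad
  P\to\emptyset,
\end{align*}
in a three-dimensional cube with mesh size $\Delta x$.
Assumption~\ref{ass:inherit} holds if the complex diffuses like the
enzyme. The other diffusion constants are arbitrary. Let $\gamma>0$ be
the smallest one and $q=\gamma/\Delta x^{2}$. The standard bound on
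return probabilities of the lattice walk gives
$G(t)\le C\Delta x^{-3}\min(1,(qt)^{-3/2})+C/|\Omega|$. Hence
\begin{align*}
  \lambda=\frac{k}{\Delta x^{3}},\qquad
  \kappa\le C\Bigl(\frac{k}{\gamma\Delta x}+\frac{kT}{|\Omega|}\Bigr),
  \qquad\frac{\lambda}{q}=\frac{k}{\gamma\Delta x}.
\end{align*}
If $N\ge1$, then $kT/|\Omega|\le k\rho T$. So $\kappa$ is bounded as
long as $k\le\gamma\Delta x$. Up to the logarithm, a prescribed error
per molecule is then reached with $h$ a fixed fraction of
$\min(T,\Delta x^{3}/k)$. The number $qh$ of hops per step may be
arbitrarily large.

\subsection{An order barrier}
\label{subsec:barrier}

Take a periodic chain of $K\ge2$ voxels of volume $1/K$, with hopping
rate $q$. Let $A+B\to\emptyset$ with $k=T=1$, so that $\lambda=K$. Start
with one molecule of each species, at independent uniform positions.
Here $N=k\rho T=2$ and $\Gamma\le\pi/2$, while $\kappa\to1$ as
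$q\to\infty$.

\begin{proposition}
  \label{prop:barrier}
  For any method \eqref{eq:split} with $n$ reaction sub-steps, and any
  couplings,
  \begin{align*}
    \liminf_{q\to\infty}\E\|X_{1}-Y_{1}\|_{\Omega}\ge
    \frac{N}{12e}\min\Bigl(1,\frac{\lambda}{n}\Bigr).
  \end{align*}
\end{proposition}

\begin{proof}
  For independent uniform positions, the propensity $W$ equals $K$ with
  probability $1/K$ and vanishes otherwise. By the ergodic theorem, the
  probability that the pair survives in $X$ tends to $e^{-1}$. In $Y$,
  the positions at different reaction sub-steps become independent. If
  the lengths of these sub-steps are $h_{1},\dots,h_{n}$, the survival
  probability tends to $e^{-1}\prod_{i}\E e^{-h_{i}(W-1)}$.

  The function $\psi(y)=e^{-y}-1+y$ is convex and non-negative, and
  $\psi(y)\ge\min(y,y^{2})/3$ for $y\ge0$. Since $\E W=1$ and
  $\sum_{i}h_{i}=1$,
  \begin{align*}
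    \prod_{i=1}^{n}\E e^{-h_{i}(W-1)}
    &\ge1+\frac{1}{K}\sum_{i=1}^{n}\psi\bigl(h_{i}(K-1)\bigr)\\
    &\ge1+\frac{n}{K}\,\psi\Bigl(\frac{K-1}{n}\Bigr)
    \ge1+\frac{1}{12}\min\Bigl(1,\frac{K}{n}\Bigr).
  \end{align*}
  Finally, the strong error is at least the difference of the mean
  numbers of molecules.
\end{proof}

Disjoint copies of the system give the same bound for arbitrarily large
$N$, with $\lambda$, $\rho$, $\kappa$ and $\Gamma$ unchanged. A method
with a fixed number of stages has $n=O(1/h)$, and hence an error of
order at least $N\min(1,\lambda h)$. Theorem~\ref{th:main} is therefore
sharp in $N$, $\lambda$ and $h$, up to the logarithm. The second order
of the Strang method is lost when the hopping is stiff, even for the
mean number of molecules.

\subsection{A strongly graded mesh}
\label{subsec:graded}

Take voxels $0,\dots,K$ with $m_{v}=2^{v}$. Let $A$ hop to the right at
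rate $K$ and to the left at rate $K/2$, so that \eqref{eq:db} holds. One
molecule starts in voxel $0$ and is converted at rate one into an
immobile species $B$. Fix $T=1$ and a split-step clock $\chi$.

As $K\to\infty$, the position of $A$ at transport time $\tau$, divided
by $K$, tends to $\tau/2$ in probability. If the reaction occurs at time
$s<1$, the scaled position of $B$ therefore tends to $s/2$ in $X$ and to
$\chi(s)/2$ in $Y$. The first limit has a density, while the second
takes finitely many values. Thus, for any couplings,
\begin{align*}
  \liminf_{K\to\infty}\Prob[X_{1}\ne Y_{1}]\ge1-e^{-1},
\end{align*}
however small $h$ is. All parameters in Theorems~\ref{th:tv} and
\ref{th:main} other than $\Gamma$ remain bounded, so this factor cannot
be omitted.

\section{Conclusions}
\label{sec:conclusions}

We have shown that splitting reactions from diffusion does not require
the step to resolve individual hops. For bimolecular networks with
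inherited mobility, the strong error per molecule is of first order up
to a logarithm, uniformly in the hopping rates and the copy numbers. On
Cartesian meshes it is also uniform in the size of the domain. The
relevant small parameter is the step times the reaction rate of a pair
in one voxel. No choice of non-negative sub-steps removes this
restriction or raises the uniform order.

Some questions remain open. For large systems with arbitrary mobilities,
our result covers only a fraction of the mean reaction time. Going
further seems to require concentration bounds which do not rely on
independent carriers. We do not know whether the logarithm in
\eqref{eq:eps} is necessary. The constant in Theorem~\ref{th:main} also
grows rapidly with the macroscopic time, and it would be useful to find
dissipativity conditions under which it stays bounded.

\end{document}
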